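\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The complete set of finite-time fluctuation relations for heat in a driven chain between two baths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete set of fluctuation relations for heat}
\institute{}

\abstract{
For a driven chain of interacting particles between two Langevin baths, Lahiri and Jayannavar obtained a detailed fluctuation theorem for heat that contains an undetermined factor $\Psi$. Rosinberg, Tarjus and Munakata later found integral fluctuation theorems free of such factors. We determine all the constraints that the joint distribution of the two heats obeys at finite time for arbitrary drive. We first derive one inequality for each bounded separately concave function of the exponentiated heats. These inequalities do not follow from the integral theorems. We then prove that they are complete. For any fixed harmonic or Fermi--Pasta--Ulam $\beta$ chain of three or more particles, every distribution that obeys them is approached arbitrarily closely by some preset on-site potentials. It follows that the integral theorem is the only constraint on a single heat, and that $\Psi$ can be given any profile. Finally, we obtain the optimal bound on the joint tails of the two heats.
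}

\maketitle

\section{Introduction}

Fluctuation theorems restrict the distributions of thermodynamic quantities arbitrarily far from equilibrium \cite{sei12}. For two bodies at inverse temperatures $\beta_h$ and $\beta_c$ in direct contact, the heat $Q$ received by the hot body obeys \cite{jar04}
\begin{equation}
\frac{P(Q)}{P(-Q)}=e^{(\beta_h-\beta_c)Q}.
\end{equation}
A conductor placed between the bodies spoils this relation at finite time \cite{gom06}. Lahiri and Jayannavar \cite{lah13} studied a driven chain with a Langevin bath at each end. By an argument similar to that of \cite{noh12}, they found for the heat $Q_h$ released into the hot bath
\begin{equation}
\frac{P_f(Q_h)}{P_r(-Q_h)}=\frac{e^{(\beta_h-\beta_c)Q_h}}{\Psi(Q_h)}.
\label{MDFT}
\end{equation}
Here $f$ and $r$ label the forward and the reverse process. The factor $\Psi$ is a conditional average involving the work and the changes in energy and entropy. It is not known in general, so eq.~\eqref{MDFT} does not tell us which heat distributions can occur.

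Much more is known in special regimes. Without drive and at long times, the Gallavotti--Cohen symmetry has been proved locally for anharmonic chains \cite{rey02} and analysed in detail for harmonic networks \cite{jak17,dam20}; see \cite{cun26} for a review. Exact finite-time relations hold for suitable equilibrium initial states, but under driving they involve the work as well \cite{cue14}. For the heats alone, with arbitrary drive and initial state, the strongest result we know is due to Rosinberg, Tarjus and Munakata \cite{ros16}. For unit masses, friction coefficients $\gamma_h,\gamma_c$ and observation time $\tau$, their integral fluctuation theorems (IFTs) read
\begin{align}
&\av{e^{-\beta_hQ_h}}=e^{\gamma_h\tau},\qquad \av{e^{-\beta_cQ_c}}=e^{\gamma_c\tau},\nonumber\\
&\av{e^{-\beta_hQ_h-\beta_cQ_c}}=e^{(\gamma_h+\gamma_c)\tau}.
\label{IFT}
\end{align}

In this work we find the set of all possible joint distributions of $(Q_h,Q_c)$ in the model of \cite{lah13}, up to closure under weak convergence. It is described by a family of inequalities (Theorem 1) that excludes distributions allowed by eq.~\eqref{IFT}. Our main result is the converse (Theorem 2): the drive can produce every distribution that these inequalities permit.

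Several ingredients are borrowed. Exponential martingales are a standard tool of stochastic thermodynamics \cite{ner17,rol23}. The duality between separately concave functions and bi-martingales, or laminates, comes from \cite{aum86,ped93}, and its one-variable case is the Skorokhod embedding for Brownian motion with drift \cite{gra00}. Mechanical memories replace the observer in autonomous Maxwell demons \cite{man12}, and noiseless ensembles have been steered by time-dependent potentials in \cite{kaz25}. Protocols that saturate the Jarzynski tail bound for work were given in \cite{cav16}. The new step is to show that a fixed chain under a preset drive can read the noise of both baths, pass the readings from end to end, and act on them, all at a negligible cost in heat.

\section{The model}

The conductor consists of $n\ge2$ particles on a line. We set the masses and Boltzmann's constant to unity. The equations of motion are $dx_i=v_i\,dt$ and
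\begin{equation}
dv_i=\left[f_i(\bm x)+g_i(x_i,t)-\gamma_iv_i\right]dt+\sigma_i\,dW_i .
\label{eom}
\end{equation}
Particle $1$ touches the hot bath and particle $n$ the cold one. The label $a=h,c$ denotes both a bath and its particle. We have $\sigma_a^2=2\gamma_aT_a>0$ and $\beta_a=1/T_a$, while $\gamma_i=\sigma_i=0$ for the interior particles. The Wiener processes $W_h,W_c$ are independent of each other and of the initial state. The forces are
\begin{equation}
f_i=-\frac{\partial U}{\partial x_i},\quad U=\sum_{i=1}^{n-1}U_i(x_i-x_{i+1}),\quad g_i=-\frac{\partial V_i}{\partial x_i},
\end{equation}
with smooth $U_i$. A \emph{protocol} is a choice of smooth on-site potentials $V_i(x,t)$, $0\le t\le\tau$, for which the solution does not explode. It is fixed in advance and involves no measurement.

The heat released into bath $a$ is the Stratonovich integral \cite{sek98}
\begin{equation}
Q_a(t)=\int_0^t v_a\circ(\gamma_av_a\,dt'-\sigma_a\,dW_a).
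\end{equation}
Passing to the It\^o form produces the term $-\gamma_aT_at$. We therefore work with the shifted heats
\begin{align}
Y_a(t)&=Q_a(t)+\gamma_aT_at\nonumber\\
&=\gamma_a\int_0^tv_a^2\,dt'-\sigma_a\int_0^tv_a\,dW_a .
\label{Y}
\end{align}

The converse theorem needs two assumptions. The first concerns the springs. For some $\alpha\ge0$ and $k_\pm>0$,
\begin{equation}
k_-(1+|r|)^\alpha\le U_i''(r)\le k_+(1+|r|)^\alpha .
\label{springs}
\end{equation}
Harmonic springs have $\alpha=0$, and the Fermi--Pasta--Ulam $\beta$ chain has $\alpha=2$. By shifting the coordinates and the energy we may take $U_i(0)=U_i'(0)=0$.

The second concerns the preparation. Our protocols begin with harmonic traps $V_i(x,0)=\Omega^2x^2/2$, where $\Omega\ge1$. The chain starts in a state $p_\Omega$ associated with these traps, and we require only that
\begin{equation}
K_0=\sup_{\Omega\ge1}\av{|\bm v|^2+\Omega^2|\bm x|^2}_{p_\Omega}<\infty .
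\label{prep}
\end{equation}
The canonical state at any fixed temperature $T_0$ qualifies. Indeed, equipartition and $\bm x\cdot\nabla U\ge0$ give $K_0\le2nT_0$.

For harmonic springs the nonequilibrium steady state \cite{rie67} qualifies too. It is a centred Gaussian with covariance $T_h\Sigma_h+T_c\Sigma_c$, where $\Sigma_h,\Sigma_c\ge0$ and $\Sigma_h+\Sigma_c$ is the canonical covariance at unit temperature. Hence $K_0\le2n\max(T_h,T_c)$.

\section{The fluctuation inequalities}

Let $M_a(t)=e^{-\beta_aY_a(t)}$. Since $\beta_a\sigma_a^2/2=\gamma_a$, It\^o's formula gives
\begin{equation}
dM_a=\beta_a\sigma_av_aM_a\,dW_a,\qquad M_a(0)=1 .
\end{equation}
The forces have dropped out. Moreover, $M_h$ and $M_c$ have no cross variation, because the baths are independent.

Let $\mathcal B$ be the class of bounded functions $\varphi(z_h,z_c)$ on $(0,\infty)^2$ that are concave in each variable when the other is fixed. Such functions are locally Lipschitz in each variable, uniformly in the other, and so are continuous. They are also nondecreasing in each variable, being concave and bounded below on a half-line.

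For smooth $\varphi\in\mathcal B$, the drift of $\varphi(M_h,M_c)$ is
\begin{equation}
\frac12\sum_a(\beta_a\sigma_av_aM_a)^2\,\frac{\partial^2\varphi}{\partial z_a^2}\le0 .
\end{equation}
The mixed derivative is absent, which is why joint concavity is not needed. Thus $\varphi(M_h,M_c)$ is a bounded local supermartingale, and its mean cannot increase. For general $\varphi\in\mathcal B$ we mollify in the variables $\ln z_h,\ln z_c$. This preserves the class $\mathcal B$ and the bound on $\varphi$, and we pass to the limit by dominated convergence. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For any chain, protocol, initial state and time $\tau$,}
\begin{equation}
\av{\varphi\!\left(e^{-\beta_hQ_h-\gamma_h\tau},\,e^{-\beta_cQ_c-\gamma_c\tau}\right)}\le\varphi(1,1)
\label{FI}
\end{equation}
\emph{for every $\varphi\in\mathcal B$.}
\medskip

We call eq.~\eqref{FI} the fluctuation inequalities. The proof applies unchanged to non-anticipating feedback forces.

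Take for $\varphi$ the function $\min(z_h,K)$, the function $\min(z_c,K)$, or their product, and let $K\to\infty$. This gives eq.~\eqref{IFT} with $\le$ in place of equality. The equalities themselves do not survive weak limits, since events of vanishing probability can carry a finite part of an exponential average.

Let $\mathcal L$ be the set of probability distributions of $(Q_h,Q_c)$ on $\mathbb R^2$ that satisfy eq.~\eqref{FI} for all $\varphi\in\mathcal B$. It is closed under weak convergence. Our main result is that nothing can be added to Theorem 1.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\tau>0$, the two baths, a chain of $n\ge3$ particles obeying eq.~\eqref{springs}, and a preparation obeying eq.~\eqref{prep}. As the protocol varies, the weak closure of the set of distributions of $(Q_h(\tau),Q_c(\tau))$ is exactly $\mathcal L$.}
\medskip

The proof occupies the next three sections. We first realize $\mathcal L$ with an ideal controller that sees the noise and dictates the end velocities. We then make the chain imitate this controller during a very short time. Finally we keep the chain almost at rest for the remainder of $[0,\tau]$.

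\section{The ideal feedback process}
\label{sec:ideal}

Let $B_h,B_c$ be independent Wiener processes on an interval $[0,S]$, with joint filtration $\mathcal F_s$. For a bounded progressively measurable process $u=(u_h,u_c)$, define in analogy with eq.~\eqref{Y}
\begin{equation}
Y_a^u=\gamma_a\int_0^Su_a^2\,ds-\sigma_a\int_0^Su_a\,dB_a .
\end{equation}
Put $Z_a(s)=\int_0^sB_a\,ds'$. A \emph{program} is a finite list of operations at distinct deterministic times in $(0,S)$. There are two kinds:
\begin{itemize}
\item A \emph{test} at time $s$ records whether $Z_a(s)>\theta$, for a given bath $a$ and threshold $\theta$.
\item A \emph{command} changes one component $u_a$ by an amount that is a function of the outcomes of earlier tests.
\end{itemize}
The process $u$ starts at zero and is constant between commands.

\medskip\noindent\textbf{Lemma 1.} \emph{If the distribution of $(Q_h,Q_c)$ lies in $\mathcal L$, then that of $(Q_h+\gamma_hT_h\tau,\,Q_c+\gamma_cT_c\tau)$ is a weak limit of distributions of $(Y^u_h,Y^u_c)$ generated by programs.}
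\medskip

\noindent\emph{Proof.} We use the variables $z_a=e^{-\beta_aY_a}$, and call $\nu$ the given distribution on $(0,\infty)^2$.

Consider finite binary trees of points in this quadrant. The two children of a node lie on one horizontal or vertical line through it, and carry probabilities that make the node their mean. We allow both children to coincide with the node. Let $\mathcal T(z)$ be the set of leaf distributions of trees with root $z$. It is convex, because the root may split into two copies of itself.

For a bounded continuous function $\psi$, put
\begin{equation}
\hat\psi(z)=\sup_{\mu\in\mathcal T(z)}\int\psi\,d\mu .
\end{equation}
This function is bounded, and $\hat\psi\ge\psi$. Attaching nearly optimal trees to the children of a first split shows that it is separately concave. So $\hat\psi\in\mathcal B$, and
\begin{equation}
\int\psi\,d\nu\le\int\hat\psi\,d\nu\le\hat\psi(1,1)=\sup_{\mu\in\mathcal T(1,1)}\int\psi\,d\mu .
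\end{equation}
By the Hahn--Banach theorem, $\nu$ lies in the weak closure of $\mathcal T(1,1)$. This is the duality argument of \cite{aum86,ped93}.

Each tree can be run with a control $u$. To perform a split along $z_a$, set $u_a=1$ and the other component to zero, until $z_a$ reaches one of the two children. This takes an almost surely finite time, and optional stopping gives the right probabilities. For a split into coinciding children, set $u=0$ for a unit time and use the increment of $B_h$ as a coin. At a leaf set $u=0$. Cutting this control off at a large time $S$ changes the result with arbitrarily small probability.

It remains to approximate $u$ by programs in $L^2(ds\times dP)$, which implies convergence of $Y^u$ in probability. Adapted step processes are dense in this space, and we may take them to vanish near $s=0$. Since $B_a=Z_a'$, the events $\{Z_a(q)>\theta\}$ with rational $\theta$ and rational $q\in(0,s)$ generate $\mathcal F_s$ up to null sets. By martingale convergence, the value taken on each step is therefore an $L^2$ limit of functions of finitely many earlier tests. Operations that fall at the same time can be separated by small shifts. These change $u$ arbitrarily little, because $Z_a$ is continuous and $Z_a(q)$ has a density. \hfill$\square$

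\section{The kicked chain}
\label{sec:kick}

In this section the chain starts at rest at $\bm x=0$, and the only on-site forces are kicks. A \emph{kick} at site $i$ is the instantaneous change
\begin{equation}
v_i\to v_i+F(x_i),
\end{equation}
where $F$ is a smooth function of compact support, chosen in advance. Kicks will be smoothed in time in section~\ref{sec:conv}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $n\ge3$ and assume eq.~\eqref{springs}. For any program and all small $\eps$, there are kicks at times in $(0,\eps S)$ such that $(Y_h(\eps S),Y_c(\eps S))$ converges in distribution to $(Y_h^u,Y_c^u)$ as $\eps\to0$.}
\medskip

The idea is to store the test outcomes in the position of the particle that is kicked next. The function $F$ reads them from that position. The kick then carries out the command, if there is one, and also displaces a neighbour so that it holds the outcomes in turn.

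\subsubsection*{Schedule}

Insert idle operations into the program, so that it has times $s_1<\dots<s_N$ and sites $i_1,\dots,i_N$ with two properties. Consecutive sites are neighbours, and $i_k=a$ whenever operation $k$ is a test or command for bath $a$. Put $t_k=\eps s_k$ and $B_a(s)=\eps^{-1/2}W_a(\eps s)$.

A \emph{record} $\rho$ lists the outcomes of the tests made so far. At any stage there are at most $L=2^N$ records. If the record after operation $k$ is $\rho$, we intend to give site $i_k$ the velocity increment
\begin{equation}
J_k^\rho=\eps^{-1/2}\Delta_k^\rho+\pi_k^\rho,\qquad 0\le\pi_k^\rho\le\bar\pi_{i_k}.
\label{J}
\end{equation}
Here $\Delta_k^\rho$ is the commanded change of $u$, and is zero if there is no command. The \emph{message} $\pi_k^\rho$ will be chosen below. Its maximal size is
\begin{equation}
\bar\pi_i=\begin{cases}\eps^{-1/3}&\text{at an end},\\ R/\eps&\text{in the interior},\end{cases}
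\qquad R^{\alpha+1}=\eps^{-2/3}.
\end{equation}

\subsubsection*{A priori bounds}

Fix a complete record $\rho$ and any allowed messages, so that the increments \eqref{J} are fixed numbers. Let $\bm x^\rho$ be the resulting trajectory with friction but without noise, and let $\tilde{\bm x}^\rho$ be the one with noise. Both solve
\begin{align}
x_i(t)={}&\sum_{k:\,i_k=i}J_k^\rho\,(t-t_k)_++\sigma_i\int_0^tW_i\,dt'\nonumber\\
&-\gamma_i\int_0^tx_i\,dt'+\int_0^t(t-t')f_i(\bm x(t'))\,dt',
\label{int}
\end{align}
with $W=0$ in the first case. We call the first line on the right the \emph{source}.

We consider noise paths with $|B_a|\le b$ on $[0,S]$, for a fixed $b$. All estimates hold for small $\eps$ and for $t\le\eps S$. The constants $C$ do not depend on $\eps$, on the record or on the messages. They depend on $b$ only where noise is present.

The source is at most $C_0R$ in size. As long as $|x_i|\le(C_0+1)R$ for all $i$, the forces are $O(\eps^{-2/3})$. The second line of eq.~\eqref{int} is then $O(\eps R+\eps^{4/3})$, which tends to zero. So this bound on the positions is never violated, and in the region it defines
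\begin{equation}
|f_i|\le C\eps^{-2/3},\qquad U_i''\le C\eps^{-2/3}.
\label{apriori}
\end{equation}
At the ends the source is $O(\eps^{1/2})$, and hence so is $x_a$. Differentiating eq.~\eqref{int}, we find
\begin{equation}
\eps^{1/2}v_a(\eps s)=u_a^\rho(s)+O(\eps^{1/6}),
\label{vel}
\end{equation}
where $u^\rho$ is the control that the program produces for the record $\rho$.

Now take two such trajectories on a common interval $[0,t^*]$. Let $d_i$ be their difference, $\eta_i$ the difference of their sources, and $A=\max_i\sup_t|\eta_i|$. Equations \eqref{int} and \eqref{apriori} give
\begin{equation}
|d_i-\eta_i|\le C\eps\sup_t|d_i|+C\eps^{4/3}\max_j\sup_t|d_j| .
\end{equation}
It follows first that $|d_j|\le2A$ for all $j$, and then that
\begin{align}
|d_i-\eta_i|&\le C\eps A&&\text{for every }i,\nonumber\\
|d_i|&\le C\eps^{4/3}A&&\text{if }\eta_i\equiv0 .
\label{compare}
\end{align}

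\subsubsection*{Effect of the noise}

Apply eq.~\eqref{compare} to $\tilde{\bm x}^\rho$ and $\bm x^\rho$. Here $\eta_a(\eps s)=\sigma_a\eps^{3/2}Z_a(s)$, and the interior sources agree. Therefore, at time $\eps s$,
\begin{align}
\tilde x_a^\rho-x_a^\rho&=\sigma_a\eps^{3/2}\left[Z_a(s)+O(\eps)\right]&&\text{at an end},\nonumber\\
\tilde x_i^\rho-x_i^\rho&=O(\eps^{17/6})&&\text{in the interior}.
\label{noise}
\end{align}

\subsubsection*{Effect of a message}

Let $i=i_k$ and $j=i_{k+1}$. Compare, up to time $t_{k+1}$, two noiseless trajectories that differ only in having the messages $\bar\pi_i$ and $0$ at step $k$. Then $\eta_i=\bar\pi_i(t-t_k)_+$, the other $\eta$'s vanish, and $A=\bar\pi_i(t_{k+1}-t_k)$. By eq.~\eqref{compare}, $d_i-d_j\ge-C\eps A$ throughout, and $d_i-d_j\ge A/4$ on the second half of $[t_k,t_{k+1}]$.

The force exerted on $j$ by the spring joining it to $i$ is an increasing function of $x_i-x_j$. By eq.~\eqref{apriori}, its change is at least $-C\eps^{1/3}A$ throughout. On the second half of the interval its change is at least $(A+A^{\alpha+1})/C$. This is because eq.~\eqref{springs} implies
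\begin{equation}
U_l'(r+y)-U_l'(r)\ge(y+y^{\alpha+1})/C
\end{equation}
for every spring $l$, every $r$ and every $y\ge0$.

The force from the other spring attached to $j$, if there is one, changes by at most $C\eps^{-2/3}\eps^{4/3}A=C\eps^{2/3}A$. The friction term in eq.~\eqref{int} changes by at most $C\eps^{7/3}A$. Inserting these estimates in eq.~\eqref{int}, we get
\begin{equation}
d_j(t_{k+1})\ge\eps^2(A+A^{\alpha+1})/C-C\eps^{7/3}A .
\end{equation}
The last term is negligible. If $i$ is an end, $A$ is a fixed multiple of $\eps^{2/3}$. If $i$ is interior, $A$ is a fixed multiple of $R$. Since $n\ge3$, an end always receives its message from the interior. Thus $d_j(t_{k+1})\ge D_j$, where
\begin{equation}
D_j=\begin{cases}\eps^{4/3}/C&\text{at an end},\\ \eps^{8/3}/C&\text{in the interior}.\end{cases}
\label{signal}
\end{equation}
In both cases this is much larger than the noise in eq.~\eqref{noise}.

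\subsubsection*{Choice of the kicks}

We choose the messages by induction on $k$. The position $x_j^\rho(t_{k+1})$ depends only on the record after operation $k$. It is continuous in $\pi_k^\rho$, so by eq.~\eqref{signal} it sweeps an interval of length at least $D_j$.

Treat the records one after another. The points within $D_j/(2L)$ of the positions already assigned have total length less than $D_j$. We can therefore choose the messages so that distinct records give positions $x_j^\rho(t_{k+1})$ at least $D_j/(2L)$ apart. At the last step we put $\pi_N^\rho=0$.

Let $w=\eps^{17/12}$ at an end and $w=\eps^{11/4}$ in the interior. We have
\[
\tfrac43<\tfrac{17}{12}<\tfrac32,\qquad \tfrac83<\tfrac{11}{4}<\tfrac{17}{6},
\]
so $w$ lies between the noise and the separation. For each record $\rho$ existing before operation $k$, let $I^\rho$ be the interval of half-width $w$ centred at $x_{i_k}^\rho(t_k)$. These intervals are disjoint. For $k=1$ there is only one of them.

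If operation $k$ is not a test, set $F_k=J_k^\rho$ on $I^\rho$. If it is a test with threshold $\theta_k$, let $\rho1$ and $\rho0$ be the extensions of $\rho$ by a positive and a negative outcome. For $x\in I^\rho$ set
\begin{equation}
F_k(x)=\begin{cases}
J_k^{\rho1},& x-x_a^\rho(t_k)\ge\sigma_a\eps^{3/2}(\theta_k+\eps),\\
J_k^{\rho0},& x-x_a^\rho(t_k)\le\sigma_a\eps^{3/2}(\theta_k-\eps).
\end{cases}
\end{equation}
In either case extend $F_k$ to a smooth function of compact support. These functions are deterministic and do not depend on $b$.

\subsubsection*{The limit $\eps\to0$}

Consider the event that $|B_a|\le b$ on $[0,S]$ and that $|Z_a(s_k)-\theta_k|\ge1/b$ at every test. Its probability does not depend on $\eps$ and tends to one as $b\to\infty$. Let $\rho^*$ be the record that the ideal program obtains from $B$.

On this event, for small $\eps$, the chain kicked by the functions $F_k$ follows $\tilde{\bm x}^{\rho^*}$. Indeed, suppose that it does so up to time $t_k$. By eq.~\eqref{noise}, particle $i_k$ then lies in the correct interval $I^\rho$, and on the correct side of the threshold if there is a test. It therefore receives exactly the increment $J_k^{\rho^*}$.

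Equation \eqref{vel} now shows that the adapted process $\eps^{1/2}v_a(\eps s)$ converges to $u_a(s)$, uniformly in $s$ and in probability. Rescaling eq.~\eqref{Y} gives
\begin{equation}
Y_a(\eps S)=\gamma_a\int_0^S(\eps^{1/2}v_a)^2ds-\sigma_a\int_0^S\eps^{1/2}v_a\,dB_a .
\end{equation}
Hence $Y_a(\eps S)-Y_a^u\to0$ in probability, which proves Lemma 2. \hfill$\square$

\section{The converse theorem}
\label{sec:conv}

We now bring the chain to rest and hold it there until $t_0=\tau-\eps S$. This is done with rapidly expanding traps,
\begin{equation}
V_i(x,t)=\tfrac12\omega(t)^2x^2,\qquad \omega(t)=\kappa^2e^{\kappa(t_0-t)},
\label{trap}
\end{equation}
starting from $p_\Omega$ with $\Omega=\omega(0)$.

\medskip\noindent\textbf{Lemma 3.} \emph{For fixed $t_0>0$, the variables $\bm x(t_0)$, $\bm v(t_0)$, $Y_h(t_0)$ and $Y_c(t_0)$ tend to zero in probability as $\kappa\to\infty$.}
\medskip

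\noindent\emph{Proof.} Put
\begin{equation}
E=|\bm v|^2+\omega^2|\bm x|^2,\qquad \mathcal E=E-\kappa\,\bm x\cdot\bm v .
\end{equation}
For $\kappa\ge1$ we have $\omega\ge\kappa^2$, and so $E/2\le\mathcal E\le2E$. With $\Gamma=\mathrm{diag}(\gamma_i)$, the drift of $\mathcal E$ is
\begin{equation}
-\kappa E+(2\bm v-\kappa\bm x)\cdot(\bm f-\Gamma\bm v)+\sigma_h^2+\sigma_c^2 .
\end{equation}
For $|\bm x|\le1$ we have $|\bm f|\le C|\bm x|$, so the middle term is at most $CE$, with $C$ independent of $\kappa$. For large $\kappa$ the drift in this region is thus at most $-\kappa E/2+C$, and hence at most $-\kappa\mathcal E/4+C$.

Let $\zeta$ be the smaller of $t_0$ and the first time at which $|\bm x|\ge1$. Apply It\^o's formula to $\mathcal E$ and to $e^{\kappa t/4}\mathcal E$, with the usual localization, and use eq.~\eqref{prep}. We obtain
\begin{align}
\av{\mathcal E(\zeta)}+\frac\kappa2\av{\int_0^\zeta E\,dt}&\le2K_0+Ct_0,\\
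\av{\mathcal E(t_0)\,\mathbf 1_{\zeta=t_0}}&\le2K_0e^{-\kappa t_0/4}+\frac{4C}\kappa .
\end{align}
If $\zeta<t_0$, then $\mathcal E(\zeta)\ge\kappa^4/2$. By the first inequality this has probability $O(\kappa^{-4})$. The same inequality then shows that $\int_0^{t_0}|\bm v|^2dt\to0$ in probability, so both terms of eq.~\eqref{Y} tend to zero. The second inequality gives the statement about $\bm x(t_0)$ and $\bm v(t_0)$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} The closure is contained in $\mathcal L$ by Theorem 1. Conversely, take a distribution in $\mathcal L$. Approximate it by a program (Lemma 1), and approximate the program by kicks with a small, fixed $\eps$ (Lemma 2). Use the traps \eqref{trap} on $[0,t_0]$, switch them off, and apply the kicks on $[t_0,\tau]$.

For each noise path, the kicked trajectory depends continuously on its starting point. Also, by eq.~\eqref{Y}, the heats converge in probability whenever the velocities converge in $L^2(dt)$ in probability. Lemma 3 and the Markov property then show that, as $\kappa\to\infty$, the distribution of $(Y_h(\tau),Y_c(\tau))$ tends to the one produced by the kicks from rest.

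Finally fix $\kappa$. Switch the traps off smoothly during a time $\delta$. Replace kick $k$ by the force $F_k(x_{i_k})\chi_\delta(t-t_0-t_k)$, where $\chi_\delta\ge0$ is a smooth pulse of width $\delta$ and unit integral. In one dimension this force derives from an on-site potential. All on-site forces now obey $|g_i|\le C(1+|x_i|)$. The drift of $H=(|\bm v|^2+|\bm x|^2)/2+U$ is then at most $C(1+H)$, so there is no explosion and we have a protocol.

For each noise path, the positions move by $O(\delta)$ during a pulse. As $\delta\to0$, the pulse therefore transfers the impulse $F_k(x_{i_k})$ in the limit. The velocities stay bounded and converge at all times other than those of the kicks. Hence the heats converge in probability, and the proof is complete. \hfill$\square$

\medskip
Since Theorem 1 also covers feedback, an observer with complete knowledge of the past trajectory cannot produce any heat statistics that a preset protocol does not approximate.

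\section{The detailed fluctuation theorem}

We now return to eq.~\eqref{MDFT}, keeping the assumptions of Theorem 2. We begin with the distribution of one heat.

\medskip\noindent\textbf{Corollary 1.} \emph{A distribution of $Q_h$ is a weak limit of distributions produced by protocols if and only if}
\begin{equation}
\av{e^{-\beta_hQ_h}}\le e^{\gamma_h\tau}.
\label{single}
\end{equation}
\emph{The corresponding statement holds for $Q_c$.}
\medskip

\noindent\emph{Proof.} Necessity follows from eq.~\eqref{FI} with $\varphi=\min(z_h,K)$ and $K\to\infty$. For sufficiency, supplement $Q_h$ with the constant $Q_c=-\gamma_cT_c\tau$. Jensen's inequality and the monotonicity of $\varphi\in\mathcal B$ give
\[
\av{\varphi(M_h,1)}\le\varphi(\av{M_h},1)\le\varphi(1,1),
\]
so Theorem 2 applies. \hfill$\square$

\medskip
Corollary 1 also holds for $n=2$, the case simulated in \cite{lah13}. Lemma 1 in one variable gives programs that involve only the hot bath. In Lemma 2 we can then take $i_k=1$ for every $k$. By eq.~\eqref{compare}, a maximal message moves particle $1$ itself by at least $\eps^{2/3}/C$, which exceeds the distance required in eq.~\eqref{signal}.

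The reverse process uses the potentials $V_i(x,\tau-t)$. We prepare it in the same way as the forward process, in the state associated with its own initial traps. This is the canonical state, for example, or the steady state if the springs are harmonic. The derivation of eq.~\eqref{MDFT} applies to this choice, since it only multiplies the path ratio by the ratio of the two initial densities.

\medskip\noindent\textbf{Corollary 2.} \emph{For any $\nu_f,\nu_r\in\mathcal L$ there is a sequence of protocols whose forward heat distributions tend to $\nu_f$ and whose reverse heat distributions tend to $\nu_r$.}
\medskip

\noindent\emph{Proof.} Let $V^f$ and $V^r$ be protocols from Theorem 2 that approximate $\nu_f$ and $\nu_r$, with initial frequencies $\Omega_f$ and $\Omega_r$. Let $\chi$ be smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Put
\begin{align}
V_i(x,t)={}&\chi(x/\ell)\,V_i^f(x,t)\nonumber\\
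&+\chi(x/\ell-5)\,V_i^r(x-5\ell,\tau-t).
\end{align}
Start the forward process in $p_{\Omega_f}$. It coincides with the process driven by $V^f$ until a particle leaves $[-\ell,\ell]$, and the probability of this tends to zero as $\ell\to\infty$. The springs are translation invariant, so the same argument applies to the reverse process started in $p_{\Omega_r}$ translated by $5\ell$.

Now fix $\ell$ and interpolate smoothly, during a time $\delta$ at each end of $[0,\tau]$, to
\[
V_i(x,0)=\tfrac12\Omega_f^2x^2,\qquad V_i(x,\tau)=\tfrac12\Omega_r^2(x-5\ell)^2 .
\]
Each process then starts in the state associated with its initial traps. The effect of the interpolation vanishes as $\delta\to0$. \hfill$\square$

\medskip
This shows that $\Psi$ can have any profile. Take finitely many disjoint bounded bins $I_k$ with centres $q_k$, and any numbers $\Psi_k>0$. Give the forward heat $Q_h$ the weight $\lambda$ at each $q_k$. Give the reverse heat the weight $\lambda\Psi_ke^{-(\beta_h-\beta_c)q_k}$ at $-q_k$. In both cases put the remaining weight at one large positive value. For small $\lambda$ both distributions obey eq.~\eqref{single}, and we supplement them with $Q_c=-\gamma_cT_c\tau$. Along the protocols of Corollary 2,
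\begin{equation}
e^{(\beta_h-\beta_c)q_k}\,\frac{P_r(-I_k)}{P_f(I_k)}\to\Psi_k\qquad\text{for every }k .
\end{equation}
The left side is the factor $\Psi$ of eq.~\eqref{MDFT}, measured with these bins. In the same way, Corollary 1 shows that the symmetry function $\ln[P(Q_h)/P(-Q_h)]$ plotted in \cite{lah13} can approach any odd profile on a symmetric set of bins.

In \cite{lah13} the forward process is further taken to end in the state from which the reverse process starts. Corollary 2 does not impose this condition, and says nothing about that smaller class of protocols.

\section{Explicit results}

We first derive a bound on the joint tails. For $q_h,q_c>0$ put $K_a=e^{\beta_aq_a}$ and
\begin{equation}
\varphi=-(1-z_h/K_h)_+\,(1-z_c/K_c)_+ .
\end{equation}
This function belongs to $\mathcal B$. Also, $-\varphi$ is at most the indicator of $\{z_h<K_h,\,z_c<K_c\}$. Theorem 1 therefore gives, for every chain, drive and initial state,
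\begin{align}
&P\left(Q_h>-\gamma_hT_h\tau-q_h,\ Q_c>-\gamma_cT_c\tau-q_c\right)\nonumber\\
&\hspace{2cm}\ge(1-e^{-\beta_hq_h})(1-e^{-\beta_cq_c}).
\label{tail}
\end{align}
The right side is a product, however strongly the conductor correlates the two heats.

The bound is optimal for every chain covered by Theorem 2. To see this, let $M_h$ and $M_c$ be independent, with mean one, and let $M_a$ take the two values $\delta$ and $K_a+\delta$. Applying Jensen's inequality to each variable in turn shows that this distribution lies in $\mathcal L$. It puts no weight on the boundary of the event in eq.~\eqref{tail}. The probability of that event is $\prod_a(K_a+\delta-1)/K_a$, which tends to the bound as $\delta\to0$.

Next we show that the fluctuation inequalities do not follow from the IFTs. Consider the distribution
\begin{equation}
(M_h,M_c)=\begin{cases}
(3/2,\,1/4)&\text{with probability }12/25,\\
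(1/4,\,3/2)&\text{with probability }12/25,\\
(4,\,4)&\text{with probability }1/25 .
\end{cases}
\end{equation}
It has $\av{M_h}=\av{M_c}=\av{M_hM_c}=1$, so it satisfies all three relations \eqref{IFT} exactly. Yet it gives probability zero to the event $\{M_h<3/2,\,M_c<3/2\}$, for which eq.~\eqref{tail} requires at least $1/9$. No chain can produce this distribution, even approximately.

Finally, a point mass at $(Q_h,Q_c)$ lies in $\mathcal L$ if and only if $Q_a\ge-\gamma_aT_a\tau$ for both baths. The drive can thus take nearly the heat $\gamma_cT_c\tau$ from the cold bath and deliver any prescribed positive heat to the hot bath, with probability close to one. It can also cool both baths at once. There is no conflict with the second law, because the chain does not return to its initial state and stores the entropy that it absorbs.

\section{Conclusions}

We have determined which joint distributions of heat a driven chain between two Langevin baths can approach in a given time. They are exactly those obeying eq.~\eqref{FI}. Any other constraint that holds for all protocols, and is preserved under weak limits, is a consequence of these inequalities. For one heat they reduce to the IFT of \cite{ros16}, read as an inequality. For two heats they contain more, including the optimal bound \eqref{tail}. The forward and reverse distributions can be prescribed independently, so the factor $\Psi$ can be given any profile.

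The protocols in the converse use very stiff traps and very short pulses. They establish what can hold for all drives, and are not meant as experimental proposals. We have not determined the attainable set when the forces are limited in size, or when the chain is observed over whole periods of a periodic steady state. The joint problem for $n=2$ also remains open, because our proof relays information through an interior particle.

\end{document}
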